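# Rigorous study of a one-dimensional growth model with a roughening transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianconi, Muñoz, Gabrielli and Pietronero obtained the phase diagram of a deposition and smoothing model from simulations and a numerical renormalization group. We prove that its flat and rough phases exist for every smoothing parameter $0<a<1$, and we correct the diagram in two respects. First, the rough phase does not obey the linear Edwards-Wilkinson equation proposed for it: outside a discrete set of values of $a$, the growth velocity depends on the tilt. Second, the dependence on $a$ is discontinuous at every rational value, in both phases. We also solve the renormalization equations exactly on the self-similar line.

## I. Introduction

One-dimensional interfaces in equilibrium with short-range interactions are generically rough. Driven interfaces can instead pass from a flat to a rough phase. Bianconi, Muñoz, Gabrielli and Pietronero (BMGP) [1] studied this transition in a model with deposition probability $p$ and smoothing strength $a$. For $0<a<1$ they reported a flat phase, an Edwards-Wilkinson (EW) phase, and a separatrix governed by directed percolation. A real space renormalization group, fed with Monte Carlo data, reproduced this diagram.

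In this paper we treat the model analytically. For $0<a<1$ we prove the following.

1. For small $p$ the surface is flat. Its width is bounded uniformly in size, time and $a$.
2. For $p\ge1/4$ the surface moves, and its saturated width diverges with the size.
3. For every $p\in(0,1)$ and every irrational $a$, a steep surface grows strictly more slowly than a level one. Tilt dependence also holds for all rational $a$ outside a discrete subset of $(0,1)$. This contradicts the linear growth equation of Ref. [1].
4. At every rational $a$, the velocity or the density of steps is discontinuous.

We do not determine the asymptotic exponents of the rough phase or the critical exponents.

Section II reviews earlier work. Section III defines the model and treats its phases in turn. Section IV returns to the renormalization group, and Section V contains the conclusions.

## II. Earlier work on one-dimensional roughening transitions

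In the model of Kertész and Wolf [2], and in the unrestricted model of Alon *et al.* [3], one extreme layer evolves autonomously as a directed percolation process. Its survival gives a pinned phase.

The bottom layer of the BMGP model is not autonomous. For $a=1/2$, a site at height 0 can be lifted by a neighbor at height 2. Directed percolation therefore gives only a lower bound on the heights, which cannot prove flatness.

We use instead the contour method of Toom [4], in the form of cycles developed for two-state systems by Swart, Szabó and Toninelli [5]. With more than two levels, erosion of islands does not imply stability under noise. Gács and Törmä [6] characterized the stable one-dimensional monotone cellular automata with finitely many levels. Our argument allows unbounded heights and random updating. It also remains valid on a ring after arbitrarily many layers have been completed.

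A tilt-dependent velocity is the usual sign of a Kardar-Parisi-Zhang (KPZ) nonlinearity [7]. The closest work is that of Grassberger [8] on a different rounded averaging rule. He expressed the velocity through the frequency of rounding, as we do in Eq. (3), and found its tilt dependence numerically. Recent KPZ bounds for general lattice recursions [9] assume a product invariant measure and a convex update. The BMGP rule is neither convex nor concave, and its invariant measure is unknown.

The line $a=1$ is a form of the infinite-temperature ballistic deposition studied by Cannizzaro and Hairer [10]. We know of no earlier rigorous analysis for $0<a<1$.

## III. The model

Integer heights $h_i$ live on a ring of $L$ sites, or on $\mathbb Z$ when $L=\infty$. They start from zero unless stated otherwise. We use the continuous-time version of random sequential updating, and choose the time unit so that each site has three independent Poisson clocks:

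- a *deposition*, $h_i\to h_i+1$, at rate $\mu=2p/(1-p)$;
- two *smoothing events*, of signs $+$ and $-$, $h_i\to f(h_i,h_{i\pm1})$, at rate 1 each.

The smoothing rule is
$$f(x,y)=x+\lfloor a(y-x)\rfloor=\lfloor(1-a)x+ay\rfloor. \tag{1}$$
The integer part is the floor, as required by the negative rounding drift described in Ref. [1].

The rule is nondecreasing in both arguments and commutes with integer shifts. Hence the maximum distance between two surfaces driven by the same clocks never increases. For $0<a<1$,
$$f(x,x)=x,\qquad \min(x,y)\le f(x,y)\le\max(x,y)-1\quad(x\ne y). \tag{2}$$

A *backward path* runs back in time and may jump from $i$ to $i\pm1$ at a $\pm$ event at $i$. The mean number of such paths from a given point, with duration $u$ and $n$ jumps, is $(2u)^n/n!$. Influence travels only along these paths, so the process on $\mathbb Z$ is the limit of the ring processes at fixed time.

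Starting from $h_i=\rho i$ with integer $\rho\ge0$, the displacement $|h_i(t)-\rho i|$ is at most the maximum over paths of $\rho\times(\text{jumps})+(\text{depositions})$. It thus has all exponential moments, which justifies the time derivatives below.

Write $\eta_i=h_{i+1}-h_i$ and $\eta=\eta_0$. The width is given by
$$W^2(L,t)=\frac1{2L}\sum_y\langle(h_y-h_0)^2\rangle,\qquad W^2(\infty,t)=\operatorname{Var}h_0(t),$$
and $W_{\rm sat}(L)=\limsup_{t\to\infty}W(L,t)$.

The sum $\lfloor z\rfloor+\lfloor-z\rfloor$ is $0$ for integer $z$ and $-1$ otherwise. Translation invariance of the gradients therefore gives the exact velocity
$$v(L,t)=\frac{d\langle h_0\rangle}{dt}=\mu-P(a\eta\notin\mathbb Z). \tag{3}$$
This also holds for the tilted initial condition on $\mathbb Z$. For that condition, let $\underline v(\rho)$ and $\overline v(\rho)$ be the lower and upper limits of $\langle h_0(t)\rangle/t$.

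Finally, $s=s(a)$ denotes the reduced denominator of $a$, with $s=\infty$ for irrational $a$.

### A. Rough phase: divergence of the width

A moving surface cannot be flat. The argument sums contributions over scales, as in the logarithmic bounds for first-passage percolation and ballistic deposition [11].

**Theorem 1.** *For each $\mu>0$ there is $c>0$ with the following property. Given $v_0>0$, if $v(L,t)>v_0$ and $N=\min(L,t)\ge N_0(\mu,v_0)$, then*
$$W^2(L,t)\ge c\,v_0^2\ln N.$$

*Proof.* It suffices to treat finite $L$. Label the clocks by $q$ and call their rates $r_q$. Let $D_{q,u}X$ be the change in an observable $X$ caused by one extra event of clock $q$ at time $t-u$. The first term of the Poisson chaos expansion [12] gives
$$\operatorname{Var}X\ge\int_0^t du\sum_q r_q\langle D_{q,u}X\rangle^2. \tag{4}$$
The generator commutes with the time evolution. Hence, for every $u$,
$$\sum_q r_q\langle D_{q,u}h_0(t)\rangle=v(L,t). \tag{5}$$

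An extra event at $i$ changes $h_0(t)$ by at most the size of its own jump. It has no effect unless a backward path from $(0,t)$ reaches $i$, and that condition is independent of the surface at time $t-u$. Clocks farther than $Ku$ from the origin therefore contribute to (5), in total absolute value, at most
$$\big(\mu+2\langle|\eta(t-u)|\rangle\big)\sum_{n>Ku}\frac{(2u)^n}{n!}\le\big(\mu+2\langle|\eta(t-u)|\rangle\big)e^{(2e-K)u}.$$
With probability $e^{-2(\mu+2)u}$, neither site 0 nor site 1 is updated during a time $u$. Thus
$$\langle|\eta(t-u)|\rangle\le e^{2(\mu+2)u}\langle|\eta(t)|\rangle\le2We^{2(\mu+2)u},$$
where $W=W(L,t)$. For $K=2e+2\mu+5$, the distant clocks contribute at most $(\mu+4W)e^{-u}$.

We may assume $W^2\le v_0^2\ln N$, since otherwise there is nothing to prove. Take $X=h_0(t)-h_y(t)$, with $y$ at distance at least $L/4$ from 0, and let $\sqrt N\le u\le N/(10K)$. Clocks within distance $Ku$ of 0 are farther than $Ku$ from $y$. Summing over these clocks gives, for large $N$,
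$$\sum r_q\langle D_{q,u}X\rangle\ge v_0-2(\mu+4W)e^{-u}\ge v_0/2.$$
Their total rate is at most $3(\mu+2)Ku$. Equation (4) and the Cauchy-Schwarz inequality yield
$$\operatorname{Var}X\ge\frac{v_0^2}{12(\mu+2)K}\ln\frac{\sqrt N}{10K}.$$
At least $L/3$ sites $y$ qualify, and the theorem follows. ∎

### B. Rough phase: failure of the Edwards-Wilkinson equation

BMGP assumed that rounding only lowers the mean velocity in the rough phase, and arrived at an equation of the form $\partial_th=\text{const}+a\nabla^2h$. Under that equation all planes grow at the same speed.

**Theorem 2.** *Fix $\mu>0$.*

*(i) There is $\delta>0$ such that $\underline v(0)\ge\mu-1+\delta$ for every $a\in(0,1)$.*

*(ii) For irrational $a\in(0,1)$, both $\underline v(\rho)$ and $\overline v(\rho)$ tend to $\mu-1$ as $\rho\to\infty$.*

*(iii) In each compact subinterval of $(0,1)$, all but finitely many $a$ admit a tilt $\rho$ with $\overline v(\rho)<\underline v(0)$.*

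The difficulty is that we have no control of the stationary gradients in the rough phase. We avoid the need for it by weighting surfaces exponentially with their height.

*Proof of (i).* For $0<\theta\le1$, put
$$y_i=e^{-\theta h_i},\qquad U=\tfrac12(y_0+y_1),\qquad Z=\langle U\rangle,\qquad n=|\eta|.$$
By translation invariance,
$$Z'=\mu(e^{-\theta}-1)Z+\langle\Delta\rangle,$$
where $\Delta$ is the sum of the changes of $y_0+y_1$ under the two smoothing events that read the bond $(0,1)$.

If $n=0$, then $\Delta=0$. Otherwise one event raises the lower site by $k=\lfloor an\rfloor\le n-1$, and the other lowers the upper site by at most $k+1$. Using $z+z'-1\le zz'$ on $[0,1]^2$, we get
$$\frac{\Delta}{\max(y_0,y_1)}\le e^{-\theta k}-1+e^{-\theta(n-1-k)}-e^{-\theta n}\le(e^\theta-1)e^{-\theta n}.$$
Equivalently, $\Delta\le bU[1-\tanh(\theta n/2)]$ with $b=e^\theta-1$.

Fix an integer $M\ge\mu+2$, and define
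$$\tau=\tanh(\theta M/2),\qquad A=\langle U1_{n=0}\rangle,\qquad S=\langle U1_{n<M}\rangle.$$
Then
$$Z'\le rZ+b(\tau S-A),\qquad r=\mu(e^{-\theta}-1)+b(1-\tau). \tag{6}$$

Suppose $n<M$ at time $t$. With probability $e^{-2(\mu+2)}\mu^n/n!$, the only events at sites 0 and 1 in the next unit of time are $n$ depositions on the lower site. These close the step and multiply $U$ by at least $e^{-M}$. Hence $A(t+1)\ge c_1S(t)$, with $c_1>0$ independent of $\theta$ and $a$.

Choose $\theta$ so small that $\tau\le c_1e^{-r}$ and $b\tau\le1/2$. When (6) is integrated against $e^{-rt}$, the term $A$ absorbs $\tau S$ except during the last unit of time. So $g(t)=e^{-rt}Z(t)$ satisfies
$$g(T)\le1+\tfrac12\int_{\max(T-1,0)}^Tg(t)\,dt,$$
which implies $g\le2$. Jensen's inequality now gives
$$\underline v(0)\ge-\frac r\theta=\mu-1+\frac\theta2(M-\mu-1)+O(\theta^2).$$
For small $\theta$ this proves (i).

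*Proof of (ii) and (iii).* Take $a_n\to a\in(0,1)$ and integers $\rho_n\to\infty$ such that $s(a_n)/\rho_n\to\infty$. We claim that the corresponding velocities satisfy
$$\limsup_n\overline v(\rho_n)\le\mu-1. \tag{7}$$
Together with (3), this proves (ii). If (iii) failed, we could choose a convergent sequence of distinct exceptions $a_n$. Their denominators tend to infinity, and (7) with $\rho_n=\min(n,\lfloor\sqrt{s(a_n)}\rfloor)$ would contradict (i).

To prove (7), pass to a subsequence that realizes the upper limit. Choose $T_n\to\infty$ such that $\langle h_0(T_n)\rangle/T_n-\overline v(\rho_n)\to0$. We now drop the index $n$.

*Step 1: a weighted velocity bound.* Set
$$\lambda=\frac1{a\rho^2},\qquad\varepsilon=\lambda\rho,\qquad\xi_i=\frac{\eta_i}\rho,\qquad x=\varepsilon\xi_0,$$
so that $a\varepsilon^2=\lambda$. Let $Z(t)=\langle e^{\lambda h_0(t)}\rangle$. Let $Q_t$ be the law of $\xi$ at time $t$ under the weight $e^{\lambda h_0(t)}/Z(t)$, and let $Q=T^{-1}\int_0^TQ_t\,dt$.

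The field $h_i-\rho i$ is translation invariant. If $g^+$ denotes a function $g$ evaluated on the shifted sequence $(\xi_{i+1})$, it follows that
$$Q(g)=Q(e^{x-\varepsilon}g^+),\qquad\text{and in particular}\quad Q(e^x)=e^\varepsilon. \tag{8}$$
Differentiate $\ln Z$, and use (8) to move the $-$ event to the bond $(0,1)$. This gives
$$\frac{\ln Z(T)}T=\mu(e^\lambda-1)+Q\Big[e^{\lambda\lfloor a\eta\rfloor}-1+e^{x-\varepsilon}\big(e^{\lambda\lfloor-a\eta\rfloor}-1\big)\Big].$$
The expression in square brackets equals $(1-e^{-\varepsilon})(e^{ax}-1)-e^{-\varepsilon}\Psi-R$, where
$$\Psi=(e^{ax}-1)(e^{(1-a)x}-1)\ge0,$$
$$R=e^{ax}\big(1-e^{-\lambda\{a\eta\}}\big)+e^{(1-a)x-\varepsilon}\big(1-e^{-\lambda\{-a\eta\}}\big)\ge0,$$
and braces denote fractional parts.

By concavity, $Q(e^{ax})\le e^{a\varepsilon}$. Also $(1-e^{-\varepsilon})(e^{a\varepsilon}-1)/\lambda\to1$. Equation (3) and Jensen's inequality therefore give
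$$\mu-1\le\frac{\langle h_0(T)\rangle}T\le\mu+1-\frac{e^{-\varepsilon}Q(\Psi)+Q(R)}\lambda+o(1). \tag{9}$$

*Step 2: the limit measure.* Equation (9) implies $Q(\Psi)=O(\varepsilon^2)$. Moreover $\Psi\ge c_2\min(|x|,1)|e^x-1|$, with $c_2>0$ uniform for $a$ in compact subsets of $(0,1)$. Hence, for $1\le K\le1/\varepsilon$,
$$Q\big(\varepsilon^{-1}|e^x-1|\,1_{|\xi_0|>K}\big)\le C/K.$$
Thus $\xi_0$ is tight, $(e^x-1)/\varepsilon$ is uniformly integrable, and $Q|e^x-1|\to0$. By (8), a subsequence of the measures $Q$ converges to a translation-invariant law $\nu$ on $\mathbb R^{\mathbb Z}$ with $\nu(\xi_0)=1$.

Put $\kappa=(1-a)\nu(\xi_0^2)$. Fatou's lemma gives $\liminf Q(\Psi)/\lambda\ge\kappa$, so $\kappa$ is finite.

On the open set $0<|\xi_0|<K$ we eventually have $0<|\eta|<s$. There $\{a\eta\}+\{-a\eta\}=1$, and $R/\lambda\to1$ uniformly. Letting $K\to\infty$ gives $\liminf Q(R)/\lambda\ge\nu(\xi_0\ne0)$. Equation (9) becomes
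$$\limsup\overline v(\rho)\le\mu-\kappa+\nu(\xi_0=0). \tag{10}$$

*Step 3: stationarity.* Let $g$ be bounded, Lipschitz and local. Let $\mathcal L$ be the generator, and $J_q$ the jump of $h_0$ at clock $q$. Then
$$\Big|\frac d{dt}Q_t(g)-Q_t(\mathcal Lg)\Big|\le2\|g\|_\infty\sum_qr_qQ_t|e^{\lambda J_q}-1|.$$
By (2) and (8), the time average of the last sum is at most $\mu(e^\lambda-1)+2Q|e^x-1|$, which tends to zero. Since $T\to\infty$, we obtain $Q(\mathcal Lg)\to0$.

Deposition and rounding change each $\xi_i$ by at most $1/\rho$. Hence $\nu(\mathcal L_0g)=0$, where $\mathcal L_0$ transfers the amount $a\xi_i$ from bond $i$ to each neighboring bond at rate 1. This is a random average process [13]. For functions of a fixed finite set of bonds, the identity equates two finite measures. It therefore extends to all bounded measurable local functions and to those of quadratic growth.

*Step 4: the atom at zero.* Let $C_j=\nu(\xi_0\xi_j)$. Taking $g=\xi_0^2$ gives $C_1=(1-a)C_0=\kappa$. Taking $g=\xi_0\xi_j$ gives $C_{j+1}+C_{j-1}=2C_j$ for $j\ge2$. The sequence is bounded, so $C_j=\kappa$ for all $j\ge1$. The spatial average $\bar\xi$ therefore has mean 1 and variance $\kappa-1$.

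Taking $g=|\xi_0|$ and using translation invariance gives
$$\sum_\pm\nu\big(|\xi_0+a\xi_{\pm1}|-|\xi_0|-a|\xi_{\pm1}|\big)=0.$$
So neighboring bonds almost surely do not have opposite signs. Taking $g=1_{\xi_0=0}$ then gives $\nu(\xi_0=0,\ \xi_{\pm1}\ne0)=0$. Thus if one bond vanishes, all do. By Chebyshev's inequality,
$$\nu(\xi_0=0)\le\nu(\bar\xi=0)\le\kappa-1.$$
Substitution into (10) proves (7). ∎

### C. Flat phase

**Theorem 3.** *Let $\mu\le\mu_0=10^{-20}$ and $0<a<1$. For every finite $L\ge3$, every $t$ and every integer $n\ge1$,*
$$P\big(h_0(t)-\min_ih_i(t)\ge n\big)\le e^{-n}. \tag{11}$$
*On $\mathbb Z$, $P(h_0(t)\ge n)\le e^{-n}$. In particular $W^2(L,t)\le2$, so $\alpha=\beta=0$ without asymptotic logarithmic corrections.*

We have not optimized $\mu_0$. The proof uses only (2), so it covers every integer smoothing rule with that property, monotone or not.

*Proof.* Put $k=\min_ih_i(t)\ge0$. Call a space-time point *high* if its height exceeds $k$. No point is high at time 0. Call a smoothing event *level* if the two heights it reads are equal, and *uneven* otherwise.

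*Step 1: paths.* From a high point $z$ we draw one backward path of each sign $\sigma=\pm$. At an event at its current site, the path acts as follows.

- At a deposition it stays at the site. It stops if the earlier height was $k$.
- At an uneven event it continues from whichever of the two sites was higher.
- At a level event it jumps to the neighbor if the event has sign $\sigma$, and stays otherwise.

Going backward, the height falls by one in the first case. By (2), it rises by at least one in the second case and is unchanged in the third. The path therefore stays high until it stops at a deposition $e_\sigma(z)$, which we call its *root*.

Suppose the path meets $d$ depositions, including its root, and $b$ uneven events, and makes $j$ jumps at level events. If $\Delta$ is its displacement, then
$$d\ge b+h(z)-k\ge b+1,\qquad\sigma\Delta\ge j-b. \tag{12}$$
The first inequality is what controls the unbounded heights: every deviation from the preferred direction is paid for by a deposition on the same path.

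*Step 2: a closed contour.* A *fork* is a level event whose two sites are high. Let $l$ and $r$ be its left and right points just before the event. For each fork, draw an arrow from the root $e_-(r)$ to the root $e_+(l)$.

For every high point $z$ there is a chain of arrows, possibly empty, from $e_+(z)$ to $e_-(z)$. We prove this by induction on the number of events before $z$. At the last earlier event at the site of $z$, the two paths stop together, continue from the same point, or separate at a fork. The first two cases are immediate. In the third, the induction hypothesis supplies the two outer chains in
$$e_+(z)=e_+(r)\rightsquigarrow e_-(r)\to e_+(l)\rightsquigarrow e_-(l)=e_-(z).$$

Suppose that $z_0=(0,t)$ is high. Erase loops from its chain, leaving $m$ arrows and $m+1$ distinct roots. This defines a closed contour. It descends the $+$ path from $z_0$, ascends a $-$ path to a fork, steps one site left, descends a $+$ path, and continues in this way until it returns to $z_0$.

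The contour contains $m+1$ paths of each sign. Paths of the same sign merge if they meet. Their roots are distinct, so they are disjoint.

*Step 3: the contour does not wind around the ring.* Start at a site of height $k$ at time $t$ and go backward, choosing the lower site at each smoothing event and staying put in a tie. By (2), this path $\gamma$ is never high.

Lift $\gamma$ to $\mathbb Z$, and represent each high point in the interval $(\gamma,\gamma+L)$. Only one site is updated at a time and all jumps have length one, so no high path or fork crosses $\gamma$. The contour thus closes in this representation, and its total displacement vanishes:
$$\sum\sigma\Delta=m.$$
Let $D$, $B$ and $J$ be the totals of $d$, $b$ and $j$ over its $2(m+1)$ paths. Equation (12) gives
$$J\le B+m,\qquad B+2(m+1)\le D. \tag{13}$$

*Step 4: counting.* At each site, cut time into cells of length 44, going back from $t$. For this purpose extend the clocks to negative times. Call a cell *deficient* if it lacks a $+$ event or lacks a $-$ event. Its weight $w$ is its number of depositions, plus one if it is deficient. The weights are independent, and for $\mu\le\mu_0$,
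$$\langle e^{41w}\rangle\le\exp(44\mu e^{41})(1+2e^{-3})\le3/2. \tag{14}$$

Let $\Gamma$ be the connected set of cells met by the contour. A path has at most $j+b+1$ vertical segments, and each segment meets at most two cells that it does not cross completely. A completely crossed cell that is not deficient contains an event of the path's sign at which the path did not jump. That event must be uneven.

By (13), the number of cells of $\Gamma$ that are not deficient is therefore at most
$$2J+3B+4(m+1)\le5B+6m+4\le5D.$$
Each deposition is counted at most twice in $D$, so $|\Gamma|\le10\,w(\Gamma)$. If $h_0(t)-k\ge n$, then (12) also gives $w(\Gamma)\ge n$. Together these imply
$$41\,w(\Gamma)\ge n+4|\Gamma|.$$

This condition involves only the clocks, and not the random level $k$. At most $16^N$ connected sets of $N$ cells contain a given cell. Markov's inequality and (14) bound the probability in (11) by
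$$e^{-n}\sum_{N\ge1}(24e^{-4})^N\le e^{-n}.$$

It follows that $W^2\le\sum_{n\ge1}(2n-1)e^{-n}<2$. Finally, at fixed $t$ and with $L\to\infty$, some site has had no event with probability tending to one. Then $k=0$, which proves the statement on $\mathbb Z$. ∎

### D. Rational values of the smoothing parameter

Let $n_{\rm st}=P(\eta\ne0)$ be the density of steps.

**Theorem 4.** *Let $\mu>0$, $0<a<1$, $L\ge3$ and $t\ge1$. For irrational $a$, $v+n_{\rm st}=\mu$. For rational $a$,*
$$v+n_{\rm st}\ge\mu+c_s,\qquad c_s=e^{-2(\mu+2)}\min_{1\le n\le s}\frac{\mu^n}{n!}>0. \tag{15}$$
*In both cases, with $1/\infty=0$,*
$$\big|v-(\mu-1+1/s)\big|\le3/\sqrt\mu. \tag{16}$$

*Proof.* By (3), $v+n_{\rm st}-\mu$ is the probability that $a\eta$ is a nonzero integer. It vanishes for irrational $a$.

For rational $a$ and any configuration at time $t-1$, some number $n\in\{1,\dots,s\}$ of depositions on the higher site of the bond makes $\eta$ a nonzero multiple of $s$. Requiring that these be the only events at the two sites until time $t$ gives (15).

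For (16), let $u$ be the time since the last smoothing event at site 0 or 1, or $u=t$ if there was none. It is the minimum of $t$ and an exponential variable of rate 4, so $\langle u^{-1/2}\rangle\le2\sqrt\pi+1$.

During this time $\eta$ receives the difference of two independent Poisson variables of mean $\mu u$. Given $u$, its characteristic function at $2\pi z$, for $|z|\le1/2$, has modulus at most
$$e^{-4\mu u\sin^2\pi z}\le e^{-16\mu uz^2}.$$
Fourier inversion modulo $s$, or on $\mathbb Z$ if $s=\infty$, gives
$$\big|P(a\eta\in\mathbb Z\mid u)-1/s\big|\le\int_{\mathbb R}e^{-16\mu uz^2}dz=\frac{\sqrt\pi}{4\sqrt{\mu u}}.$$
Averaging over $u$ and using (3) proves (16). ∎

These bounds are uniform in size and time, so the jumps survive the thermodynamic and long-time limits. For $\mu>36s^2$, the velocity itself jumps at the rationals of denominator $s$.

In the flat phase we can identify all discontinuities of the step density. On $\mathbb Z$ the surface increases stochastically with time, so for $\mu\le\mu_0$ Theorem 3 shows that it converges in law. By (3) the velocity converges too, and its limit is zero because the mean height is bounded. Also $P(|\eta|\ge s)\le2e^{-s}$. In the limit state,
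$$n_{\rm st}=\frac{2p}{1-p}\quad(a\notin\mathbb Q),\qquad c_s\le n_{\rm st}-\frac{2p}{1-p}\le2e^{-s}\quad(a\in\mathbb Q).$$
Thus $n_{\rm st}$ is continuous at every irrational $a$ and discontinuous at every rational $a$.

### E. Self-similar line and random deposition limit

Consider the rule (1) without the floor, for $0<a\le1$ and finite $L\ge2$. At $a=1$ this is the original model. As usual for random average processes [13], its two-point equations close.

Put $G_x=\langle(h_x-h_0)^2\rangle$, so that $G_0=G_L=0$. The identity
$$[(1-a)y+az]^2=(1-a)y^2+az^2-a(1-a)(y-z)^2 \tag{17}$$
gives, for $0<x<L$,
$$G_x'=2\mu+2a(G_{x+1}+G_{x-1}-2G_x)-4a(1-a)G_1.$$

Given the smoothing clocks, $h_x-h_0$ is a centered linear functional of the depositions. Its mean square is an integral over their ages of a nonnegative function independent of $t$. Hence $G_x'\ge0$, and the equation then implies $G_x\le\mu x(L-x)/(2a)$.

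So $G_x$ converges to the stationary solution, which is a multiple of $x(L-x)$. Solving for the multiple gives
$$W^2_{\rm lin}(L)=\frac{\mu(L^2-1)}{24a\,[1+(1-a)(L-1)]}. \tag{18}$$
At $a=1$ this is the exact saturated width of the model, with $\alpha=1$. It confirms the mean-field dependence on $p$ found in Ref. [1].

For $0<a<1$, drive the rounded and unrounded surfaces with the same clocks, and let $V$ be the spatial variance of their difference. Depositions cancel. A smoothing event averages the difference and subtracts a number in $[0,1)$.

The lowest nonzero eigenvalue of the ring Laplacian is at least $16/L^2$. With $\omega=32a(1-a)/L^2\le2$, Eq. (17) therefore gives
$$\langle V\rangle'\le-\omega\langle V\rangle+4\langle\sqrt V\rangle+2\le-\frac\omega2\langle V\rangle+\frac8\omega+2.$$
Thus $\langle V\rangle\le24/\omega^2$, and the triangle inequality yields
$$|W_{\rm sat}(L)-W_{\rm lin}(L)|\le\frac{L^2}{6a(1-a)}. \tag{19}$$

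Near the random deposition line $p=1$, at fixed $a$, we conclude that
$$W_{\rm sat}^2\simeq\frac{\mu L}{24a(1-a)}\qquad\text{for }1\ll L\ll\mu^{1/3}.$$
In this range the width has the EW exponent and amplitude, even when Theorem 2 applies.

### F. The roughening transition

Adding depositions raises the surface, so $\overline v(0)$ is nondecreasing in $p$. Define $p_c(a)=\inf\{p:\overline v(0)>0\}$.

**Theorem 5.** *For $0<a<1$,*
$$10^{-21}\le p_c(a)\le1/4,$$
*whereas $p_c(0)=p_c(1)=0$. For $p>p_c(a)$, the width on $\mathbb Z$ is unbounded in time. For $p\ge1/4$, one has $\underline v(0)>0$ and $W_{\rm sat}^2(L)\ge c\ln L$ for all large $L$, with $c=c(p)>0$.*

*Proof.* Theorem 3 gives the lower bound. At $a=0$ and $a=1$, Eq. (3) gives $v=\mu$. If $p>p_c$, then $v(\infty,t)$ exceeds a positive constant at arbitrarily large times, and Theorem 1 applies.

Now let $p\ge1/4$, that is, $\mu\ge2/3$. Following the lower site at each smoothing event shows that $h_0(t)$ is at least the smallest number of depositions on a backward path.

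The paths without depositions form a contact process whose infection rate per neighbor is $1/\mu\le1.5$ times its recovery rate. The critical ratio exceeds $1.53$, and below it the mean number of descendants of one site decays exponentially [14].

Let $D_x$ be the least number of depositions on a path of duration $T$ from 0 to $x$, with $D_x=\infty$ if there is no such path. Choose $T$ such that $\sum_xP(D_x=0)<1$. By dominated convergence, for large $\theta$,
$$\phi=\sum_x\langle e^{-\theta D_x}\rangle<1.$$
Successive time intervals are independent, so $\langle e^{-\theta h_0(nT)}\rangle\le\phi^n$. Jensen's inequality gives $\underline v(0)\ge-\ln\phi/(\theta T)>0$.

At fixed $T$ and $\theta$, the corresponding sum on a ring tends to $\phi$ as $L\to\infty$. The time-averaged velocity is therefore bounded below uniformly on large rings. Theorem 1 gives the bound on $W_{\rm sat}$. ∎

The separatrix thus jumps at both ends of the interval $0\le a\le1$. Theorems 2 and 5 also show that, for irrational $a$ and $1/4\le p<1/3$, a level surface grows while a sufficiently steep one evaporates.

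## IV. Renormalization approach

The scheme of Ref. [1] uses the functions $F_m=1+4W_{\rm sat}^2(2^m)$. The renormalized parameters $\mathbf x'$ are required to satisfy
$$F_{m+1}(\mathbf x)=F_1(\mathbf x)F_m(\mathbf x'),\qquad m=1,2. \tag{20}$$
At a fixed point, $\alpha=\frac12\log_2F_1$.

If $F_m=1+x(b^m-1)$, direct substitution shows that (20) holds for every $m$ with
$$x'=\frac{bx}{1+(b-1)x},\qquad\text{that is,}\qquad\frac1{x'}-1=\frac1b\Big(\frac1x-1\Big).$$
For $b>1$, every $x>0$ flows to $x^*=1$, where $\alpha=\frac12\log_2b$. Equation (18) gives this form on two lines:

| Line | $b$ | $x$ | $p^*$ | $\alpha$ |
|---|---|---|---|---|
| $a=1$, original model | 4 | $\mu/6$ | $3/4$ | $1$ |
| $a=1/2$, without rounding | 2 | $2\mu/3$ | $3/7$ | $1/2$ |

The first row derives exactly the fixed point $(p,a)=(0.75,1)$ found numerically by BMGP. The second is close to their rough fixed point $(0.40,0.5)$.

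The scheme measures only $\alpha$, which equals $1/2$ for both the EW and KPZ classes in one dimension. Its agreement with simulations therefore cannot establish that the rough phase is linear.

## V. Conclusions

We have proved that the BMGP model has a flat pinned phase and a rough moving phase for every $0<a<1$. The rounding that creates the flat phase also matters in the rough one. It makes the velocity depend on the tilt for all $a$ outside a discrete set, and it produces a discontinuity at every rational $a$.

Several questions remain open. Our bounds on $p_c$ are far apart, and we have not shown that the width stays bounded all the way up to $p_c$. The directed percolation exponents remain a numerical result. Theorem 2 does not decide the case of a given small denominator, such as $a=1/2$.

Tilt dependence suggests KPZ fluctuations at large scales. We have not proved that the velocity has nonzero curvature at zero tilt, so $\beta=1/3$ remains a conjecture. We also conjecture, in view of Theorem 4, that $p_c(a)$ is discontinuous at every rational $a$.

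## References

[1] G. Bianconi, M. A. Muñoz, A. Gabrielli and L. Pietronero, Phys. Rev. E **60**, 3719 (1999).

[2] J. Kertész and D. E. Wolf, Phys. Rev. Lett. **62**, 2571 (1989).

[3] U. Alon, M. R. Evans, H. Hinrichsen and D. Mukamel, Phys. Rev. Lett. **76**, 2746 (1996).

[4] A. L. Toom, in *Multicomponent Random Systems*, edited by R. L. Dobrushin and Ya. G. Sinai (Dekker, 1980).

[5] J. M. Swart, R. Szabó and C. Toninelli, arXiv:2202.10999 and arXiv:2501.09660.

[6] P. Gács and I. Törmä, *Stable multi-level monotonic eroders*, arXiv:1809.09503.

[7] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986); J. Krug and H. Spohn, Phys. Rev. Lett. **64**, 2332 (1990).

[8] P. Grassberger, arXiv:2111.11414.

[9] B. Kołodziejek, E. Sorensen and X. Zeng, arXiv:2612.24334.

[10] G. Cannizzaro and M. Hairer, *The Brownian Castle*, arXiv:2010.02766.

[11] C. M. Newman and M. S. T. Piza, Ann. Probab. **23**, 977 (1995); M. D. Penrose, J. Stat. Phys. **131**, 247 (2008).

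[12] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 18.

[13] P. A. Ferrari and L. R. G. Fontes, Electron. J. Probab. **3**, no. 6 (1998); J. Krug and J. García, J. Stat. Phys. **99**, 31 (2000); R. Rajesh and S. N. Majumdar, J. Stat. Phys. **99**, 943 (2000).

[14] H. Ziezold and C. Grillenberger, J. Appl. Probab. **25**, 1 (1988); T. M. Liggett, *Stochastic Interacting Systems* (Springer, 1999), Part I, Sec. 2.
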